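\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),itemsep=3pt}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\Hol}{\mathrm{Hol}}
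\DeclareMathOperator{\Op}{Op}

\title[Heat propagation on nilpotent covers]{Heat propagation on nilpotent covers of principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine to all orders the long-time behavior of the heat kernel of a sub-Laplacian on a virtually nilpotent cover of a closed manifold. The expansion is uniform in both points, can be differentiated, and has a Gaussian remainder. At fixed points it proceeds in integer powers of $1/t$. For horizontal Laplacians on principal bundles over such covers, we replace the holonomy and curvature hypotheses of Mu\~noz-Thon by necessary and sufficient ones. Correlations have a full expansion if and only if the holonomy is polynomially dense, and the pointwise expansions hold as soon as the heat kernel is smooth at one time. The proof uses a formal Floquet reduction with coefficients in an enveloping algebra, which is justified by means of the semigroup law.
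\end{abstract}

\maketitle

\section{Introduction}

\subsection{Asymptotics of the heat kernel on nilpotent covers}\label{ss:results-covers}

Consider a closed connected manifold $M_0$ with a smooth positive measure $\mu$, and smooth vector fields $Y_1,\dots,Y_m$ whose iterated brackets span every tangent space. Set
\[
\Delta_{M_0}:=\sum_{\nu=1}^m Y_\nu^*Y_\nu .
\]
Every Laplace--Beltrami operator has this form, as one sees with a partition of unity. Let $\pi\colon M\to M_0$ be a connected normal cover whose deck group $\Gamma$ is infinite and virtually nilpotent, and let $Q$ be the degree of polynomial growth of $\Gamma$. For $\Gamma=\Z^d$ one has $Q=d$. We lift $\mu$ and the $Y_\nu$ to $M$, and write $\Delta_M$ for the Friedrichs extension of the lifted operator and $H_M(t,x,y)$ for its heat kernel.

Distances and derivatives are measured with a Riemannian metric lifted from $M_0$. Its distance is $\dist$, and $|K|_\ell(x,y):=\sum_{i\le\ell}|\nabla^iK(x,y)|$ for $K\in C^\infty(M\times M)$. We fix $o\in M$ and put $\|f\|_{L^1_k}:=\int_M(1+\dist(o,x))^k|f(x)|\,\dd\mu(x)$.

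We begin with correlations.

\begin{theorem}\label{thm:dual}
There are $\kappa>0$ and nonzero sesquilinear forms $C_j$, $j\ge0$, with
\[
C_0(f,g)=\kappa\int_Mf\int_M\overline g,\qquad |C_j(f,g)|=\mc O_j\big(\|f\|_{L^1_{2j}}\|g\|_{L^1_{2j}}\big),
\]
such that for all $J\ge1$, $t\ge1$ and $f,g\in C^\infty_\comp(M)$,
\[
t^{Q/2}\langle e^{-t\Delta_M}f,g\rangle=\sum_{j=0}^{J-1}t^{-j}C_j(f,g)+\mc O_J\big(t^{-J}\|f\|_{L^1_{2J}}\|g\|_{L^1_{2J}}\big).
\]
\end{theorem}

This is the integrated form of a local expansion, in which the growth of every term away from the diagonal is controlled.

\begin{theorem}\label{thm:local}
There are $k_j\in C^\infty(M\times M)$, with $k_0=\kappa$, such that the following holds. For all $J\ge1$ and $\ell\ge0$ there is $C>0$ such that, for $t\ge1$ and $x,y\in M$,
\[
\Big|t^{Q/2}H_M(t)-\sum_{j=0}^{J-1}t^{-j}k_j\Big|_\ell(x,y)\le C\,t^{-J}(1+\dist(x,y))^{2J}.
\]
Moreover, $|k_j|_\ell=\mc O_{j,\ell}((1+\dist)^{2j})$, and $\Delta_Mk_j(\bullet,y)=(\frac Q2+j-1)k_{j-1}(\bullet,y)$ for $j\ge1$.
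\end{theorem}

Both statements will be deduced from a global expansion, for which we need more notation. After replacing $M_0$ by a finite cover, which changes neither $M$ nor $\Delta_M$, we may assume that $\Gamma$ is torsion-free and nilpotent. By Malcev's theorem \cite[Chapter II]{Rag72}, it is then a cocompact lattice in a simply connected nilpotent Lie group $N$. We identify $N$ with its Lie algebra $\fn$ by the exponential map, and normalize Haar measure so that $\Gamma\backslash N$ has volume $\mu(M_0)$.

Let $\fn=\fn^1\supset\dots\supset\fn^{r+1}=0$ be the lower central series. Choose complements $\fn^k=V_k\oplus\fn^{k+1}$ such that $V_k$ is spanned by brackets of $k$ elements of $V_1$. Then $Q=\sum_kk\dim V_k$. For $z=\sum z_k$ with $z_k\in V_k$, and for $\eps\in\R$, set
\[
\delta_\eps z:=\sum_k\eps^kz_k,\qquad |z|:=\sum_k\|z_k\|^{1/k}.
\]
The product $z\cdot_\eps z':=\delta_\eps(\delta_{1/\eps}z\cdot\delta_{1/\eps}z')$ is polynomial in $(\eps,z,z')$, and $N_\infty:=(\fn,\cdot_0)$ is the graded group of $N$. Since $N$ is contractible, the bundle $\Gamma\backslash(M\times N)\to M_0$ has a smooth section. In other words, there is a smooth map $\Phi\colon M\to N$ with $\Phi(\gamma x)=\gamma\Phi(x)$. We fix one, and define the displacement
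\[
\zeta(x,y):=\Phi(y)^{-1}\Phi(x).
\]

Finally, let $Z_1,\dots,Z_d$ be a basis of $V_1$. Let $\theta_i$ solve $\Delta_M\theta_i=0$, with $\theta_i(\gamma x)-\theta_i(x)$ equal to the $Z_i$-coordinate of $\gamma$ (see \S\ref{ss:covers}). The matrix
\begin{equation}\label{eq:q}
q_{ij}:=\frac1{\mu(M_0)}\sum_\nu\int_{M_0}Y_\nu\theta_i\,Y_\nu\theta_j\,\dd\mu
\end{equation}
is positive definite. We denote by $h^\infty$ the heat kernel at time one of the left-invariant operator $-\sum q_{ij}Z_iZ_j$ on $N_\infty$.

\begin{theorem}\label{thm:global}
There are $c>0$ and $\Psi_j\in C^\infty(M_0\times M_0\times\fn)$, $j\ge0$, such that for every $J\ge1$,
\[
t^{Q/2}H_M(t,x,y)=\sum_{j=0}^{J-1}t^{-j/2}\,\Psi_j\big(\pi(x),\pi(y),\delta_{t^{-1/2}}\zeta(x,y)\big)+R_J(t,x,y),
\]
where, for all $\ell\ge0$, all $t\ge1$ and all $x,y\in M$,
\[
|R_J(t)|_\ell(x,y)\le C_{J,\ell}\,t^{-J/2}\,e^{-c\,\dist(x,y)^2/t}.
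\]
The coefficients have the following properties.
\begin{enumerate}
\item $\Psi_0(x_0,y_0,z)=h^\infty(z)$, and $\kappa=h^\infty(0)$.
\item $\Psi_j$ and its derivatives are $\mc O(e^{-c|z|^2})$, and $\Psi_j(x_0,y_0,\delta_{-1}z)=(-1)^j\Psi_j(x_0,y_0,z)$.
\item If $\Gamma=\Z^d$, then $\Psi_j$ is the product of $e^{-\langle q^{-1}z,z\rangle/4}$ and a polynomial in $z$ with coefficients in $C^\infty(M_0\times M_0)$.
\end{enumerate}
\end{theorem}

No restriction is placed on $\dist(x,y)/\sqrt t$. The estimate can therefore be integrated in $y$, and it gives the law at time $t$ of the diffusion generated by $-\Delta_M$ up to $\mc O(t^{-J/2})$ in total variation.

For $\Gamma=\Z^d$ these theorems contain the large-time expansions of \cite[Theorems 1.1--1.3]{MT26}. Indeed, the $L^1_{2J}$-norm is dominated by the $B^{s,2J+d+1}$-norm used there. Also, $\zeta(\gamma x,\gamma'y)=\gamma-\gamma'+\zeta(x,y)$, so for $x,y$ in a compact set Taylor's formula rewrites Theorem \ref{thm:global} in the variable $(\gamma-\gamma')/\sqrt t$.

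\subsection{Decay on nilpotent covers of principal bundles}\label{ss:results-bundles}

Suppose now that $\Delta_{M_0}$ and $\mu$ are the Laplace--Beltrami operator and the volume of the metric on $M_0$. Let $G$ be a compact connected Lie group, with a bi-invariant metric and its Haar probability measure. Let $P_0\to M_0$ be a principal $G$-bundle with a connection, and let $p\colon P=\pi^*P_0\to M$ be its pullback. We write $\HH\subset TP$ for the horizontal distribution, $d_\HH f:=df|_\HH$, and $\Delta_P^\HH$ for the Friedrichs extension of $d_\HH^*d_\HH$. The average of a function $f$ over the fibers of $p$ is denoted by $f_{\mathbf 0}$.

Fix $u_o\in p^{-1}(o)$. Let $\Hol_R$ be the set of $h\in G$ such that $u_o$ is joined to $u_oh$ by a horizontal path of length at most $R$. Thus $\Hol:=\bigcup_R\Hol_R$ is the holonomy group of $P\to M$. We call the holonomy \emph{polynomially dense} if there are $C,\alpha>0$ such that
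\[
\text{every point of $G$ lies within $CR^{-\alpha}$ of $\Hol_R$, for all $R\ge1$.}
\]
A change of $u_o$ conjugates these sets and shifts $R$ by a bounded amount, so it does not affect the condition.

\begin{theorem}\label{thm:bundle-dual}
The following are equivalent.
\begin{enumerate}
\item The holonomy is polynomially dense.
\item For every $J\ge1$ there are $k,C>0$ such that, for $t\ge1$ and $f,g\in C^\infty_\comp(P)$,
\begin{multline*}
\Big|t^{Q/2}\langle e^{-t\Delta_P^\HH}f,g\rangle-\sum_{j=0}^{J-1}t^{-j}C_j(f_{\mathbf 0},g_{\mathbf 0})\Big|\\
\le Ct^{-J}\|f_{\mathbf 0}\|_{L^1_{2J}}\|g_{\mathbf 0}\|_{L^1_{2J}}+Ct^{-J}\|f\|_{H^k}\|g\|_{L^2}.
\end{multline*}
\item There is $b>0$ such that, for all $f,g\in C^\infty_\comp(P)$,
\[
t^{Q/2}\langle e^{-t\Delta_P^\HH}f,g\rangle=\kappa\int_Pf\int_P\overline g+\mc O_{f,g}(t^{-b}),\qquad t\ge1.
\]
\end{enumerate}
If $G$ is semisimple, these conditions hold if and only if $\Hol$ is dense in $G$. For any $G$, if $\Hol=G$, then they hold, and the last term in \textup{(ii)} can be replaced by $Ce^{-ct}\|f\|_{L^2}\|g\|_{L^2}$.
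\end{theorem}

In \cite[Theorem 1.4]{MT26} it is assumed that $\Gamma=\Z^d$, that $\Hol$ is dense, and that the values of the curvature span the adjoint bundle at every point. By the Ambrose--Singer theorem, the last property at a single point already gives $\Hol=G$. Theorem \ref{thm:bundle-dual} also covers flat connections. We do not claim exponential decay in that case, where it is a form of the spectral gap problem for dense subgroups of $G$ discussed in \cite{Var13}.

Density alone does not suffice for $G=\mathrm U(1)$. Take the cover $M=\R\times\mathbb S^1$ of a two-torus, and a flat circle bundle with holonomy $e^{2\pi i\vartheta}$ along $\mathbb S^1$. If $|\vartheta-a/k|\le k^{-n}$ with $a,k$ integers, then $\Hol_R$ stays within $\mc O(k^{-2})$ of the $k$-th roots of unity for $R\le k^{n-2}$. Hence (i) fails when $\vartheta$ is a Liouville number.

Expansions in all $C^\ell$-norms have a meaning only if $e^{-t\Delta_P^\HH}$ has a smooth kernel $H_P^\HH(t)$ for large $t$. Our last result says that nothing more is needed.

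\begin{theorem}\label{thm:bundle-pointwise}
Assume that $e^{-t_0\Delta_P^\HH}$ has a smooth kernel for some $t_0\ge1$. Then so does $e^{-t\Delta_P^\HH}$ for $t\ge t_0$, and there is $c>0$ such that for all $\ell\ge0$, $t\ge t_0$ and $u,v\in P$,
\[
\big|H_P^\HH(t)-H_M(t)\circ(p\times p)\big|_\ell(u,v)\le C_\ell\,e^{-ct-c\,\dist(p(u),p(v))^2/t}.
\]
In particular, the expansions of Theorems \ref{thm:local} and \ref{thm:global} hold for $H_P^\HH$ when $t\ge t_0$, with the same remainder bounds and with coefficients pulled back from $M$.
\end{theorem}

By H\"ormander's theorem, the assumption holds with $t_0=1$ whenever $\HH$ is bracket generating. This includes the connections of \cite[Theorems 1.5 and 1.6]{MT26}, for which first brackets suffice and hence $\dim G\le\binom{\dim M_0}2$. It also includes all magnetic fields that vanish only to finite order, among them those considered in the last section of \cite{MT26}.

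\subsection{Related results}

For Abelian covers, the leading term is due to Lott \cite{Lot99} and to Kotani and Sunada \cite{KS00}, who also obtained a full expansion. Mu\~noz-Thon \cite{MT26} added estimates for the differentiated remainders and treated principal bundles, following the dynamical work \cite{CLM26}. These papers use Floquet theory on the torus of characters of $\Gamma$.

For random walks on groups of polynomial growth and on nilpotent covering graphs, the leading term with a Berry--Esseen bound was found by Alexopoulos \cite{Ale02} and Ishiwata \cite{Ish04}. Namba \cite{Nam20} proved Edgeworth expansions of every order on such graphs when $N$ is stratified. These are tested against smooth functions at the diffusive scale, and are not pointwise.

The work closest to \S\ref{ss:results-covers} is that of Katsuda \cite{Kat25,Kat26}. For the Laplace--Beltrami operator and torsion-free nilpotent $\Gamma$, \cite[Theorem 1.3]{Kat26} gives an expansion of $t^{Q/2}H_M(t,x,y)$ in powers of $t^{-1/2}$ for fixed $x$ and $y$. In that theorem the vanishing of the odd terms is conditional on a parity property, and the author notes that moving points would require further uniformity. Theorem \ref{thm:local} shows that the odd terms always vanish. Theorem \ref{thm:global} is uniform over all pairs of points, with derivatives and Gaussian decay, and both theorems allow subelliptic operators. Our proof is independent of the representation theory developed by Katsuda, who also treats graphs and closed geodesics.

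Several of our tools are borrowed. The series $W$ of \S\ref{ss:floquet} collects the correctors of periodic homogenization \cite{BLP78}, which are used on nilpotent groups in \cite{Ale02}. A nilpotent gauge transformation analogous to \eqref{eq:DD} appears in \cite{Kat25}. Lifting to a free nilpotent group goes back to Rothschild and Stein \cite{RS76}; see \cite{DERS01,CR20} for the related contractions at large time. Iterated Duhamel integrals and the parity given by $\delta_{-1}$ are used for small time in \cite{CHT21}. Lemma \ref{lem:poincare} is a pseudo-Poincar\'e inequality in the spirit of \cite{CS93}. The step that joins these tools is Proposition \ref{prop:bootstrap}: up to negligible terms, the error at time $2t$ is the square of the error at time $t$, so that a crude bound improves to one of any order.

The link between rapid decay in compact group extensions and Diophantine properties of the holonomy is due to Dolgopyat \cite{Dol02}. Ceki\'c and Lefeuvre \cite{CL24} used it to prove global hypoellipticity of horizontal Laplacians on compact bundles with semisimple group and dense holonomy. Polynomial density is a condition of the same kind.

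\subsection{Organization of the article}

Section \ref{s:prelim} sets up a class of kernels on $M$ and collects estimates for sums of squares. Section \ref{s:nilpotent} constructs an approximate heat operator in this class and proves the results of \S\ref{ss:results-covers}. The results of \S\ref{ss:results-bundles} are proved in Section \ref{s:bundles}.

\section{Nilpotent covers and sums of squares}\label{s:prelim}

We recall the geometry of the cover in \S\ref{ss:covers} and introduce homogeneous families of convolution operators in \S\ref{ss:free}. These are transferred to $M$ in \S\ref{ss:symbols}. The estimates of \S\ref{ss:squares} will be applied both on $M$ and on $P$.

Multiplying $\mu$ and the Haar measure of $N$ by the same constant, we assume from now on that $\mu(M_0)=1$. For functions and operators, $\|\bullet\|$ denotes the $L^2$-norm and the corresponding operator norm.

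\subsection{Nilpotent covers}\label{ss:covers}

By Guivarc'h's theorem \cite{Gui73}, $1+|z|$ is comparable to one plus the distance from $0$ to $z$ in a left-invariant Riemannian metric on $N$. Since $\Gamma$ acts cocompactly on $M$ and on $N$, the map $\Phi$ and the inclusion $\Gamma\subset N$ are quasi-isometries. Hence
\begin{equation}\label{eq:qi}
1+|\zeta(x,y)|\asymp1+\dist(x,y),\qquad |zz'|\le C(1+|z|+|z'|),
\end{equation}
and the word length of $\gamma\in\Gamma$ is $\mc O(1+|\gamma|)$. Balls of radius $R\ge1$ in $\Gamma$, $N$ and $M$ have volume $\mc O(R^Q)$. In particular, for each $c>0$,
\begin{equation}\label{eq:schur}
\sup_{t\ge1}\,\sup_{x\in M}\int_Mt^{-Q/2}e^{-c\,\dist(x,y)^2/t}\,\dd\mu(y)<\infty.
\end{equation}

We use the following standard consequences of the bracket condition, which come from \cite{Hor67} and Chow's theorem. Any two points of $M$ are joined by a concatenation of integral curves of the fields $\pm Y_\nu$. The kernel $H_M(t)$ is smooth. The operator $\Delta_{M_0}$ is a bijection of the space of smooth functions of mean zero.

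Let $\Phi_i$ be the $Z_i$-coordinate of $\Phi$, for $i\le d$. This coordinate is a homomorphism $N\to\R$, so $Y_\nu\Phi_i$ descends to $M_0$, and $\sum_\nu Y_\nu^*(Y_\nu\Phi_i)$ has mean zero there. Hence there is $\chi_i\in C^\infty(M_0)$, unique up to a constant, such that $\theta_i=\Phi_i+\chi_i\circ\pi$ is harmonic. If $\sum q_{ij}v_iv_j=0$, then $\sum v_i\theta_i$ is constant, so $v$ annihilates the projection of $\Gamma$ to $V_1$. This projection spans $V_1$ by cocompactness. Thus \eqref{eq:q} is positive definite.

\subsection{The free nilpotent group}\label{ss:free}

The dilations need not be automorphisms of $N$, so we shall compute on a larger group. Let $\ff=\ff_1\oplus\dots\oplus\ff_r$ be the free nilpotent Lie algebra of step $r$ generated by $\ff_1=V_1$. Let $F\simeq\ff$ be its group, and $Q_F:=\sum k\dim\ff_k$. The dilations $\delta_\eps$ of $\ff$, $\eps\ne0$, are automorphisms.

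The identity of $V_1$ extends to a homomorphism $\varpi\colon\ff\to\fn$, with $V_k\subset\varpi(\ff_k)\subset\fn^k$. Choosing linear lifts, we regard $V_k$ as a subspace of $\ff_k$ on which $\varpi$ is the identity. Then, as graded vector spaces,
\[
\ff=\fn\oplus\fm,\qquad \fm:=\bigoplus_k\big(\ff_k\cap\varpi^{-1}(\fn^{k+1})\big).
\]
We give $F$ the Haar measure $\dd z\,\dd\xi$, where $z\in\fn$ and $\xi\in\fm$. The linear map $\varpi_\eps:=\delta_\eps\varpi\delta_{1/\eps}$ is polynomial in $\eps$ and is the identity on $\fn$, and $\varpi_0$ is the projection along $\fm$. It is a homomorphism $F\to(\fn,\cdot_\eps)$ for $\eps\neq0$, hence also for $\eps=0$.

Let $U=\bigoplus_{j\ge0}U_j$ be the algebra of real left-invariant differential operators on $F$, graded by the dilations. Each $U_j$ has finite dimension and is stable under the formal adjoint. We have $U_0=\R$ and $U_1=V_1$. Put
\[
L:=-\sum_{i,j\le d}q_{ij}Z_iZ_j\in U_2.
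\]
Let $h_t=t^{-Q_F/2}h_1\circ\delta_{t^{-1/2}}$ be its heat kernel. Let $\varrho(w)$ be the associated Carnot--Carath\'eodory distance from $0$ to $w\in F$. The function $\varrho$ is symmetric, subadditive, homogeneous, and comparable to $\sum_k\|w_k\|^{1/k}$.

For $\beta>0$, let $\mc G_\beta$ be the space of real smooth functions on $F$ for which all the norms
\[
\|f\|_{\beta,n}:=\max_{|\alpha|\le n}\sup_F\,(1+\varrho)^ne^{\varrho^2/\beta}|\partial^\alpha f|
\]
are finite. Inversion and differential operators with polynomial coefficients act continuously on $\mc G_\beta$, with bounds independent of $\beta$. By \cite[Theorem IV.4.2]{VSC92}, one has $|Dh_1|\le C_De^{-\varrho^2/5}$ for every $D\in U$. Coordinate derivatives are combinations of left-invariant fields with polynomial coefficients, so $h_1\in\mc G_6$.

Write $f*g(w):=\int f(w')g(w'^{-1}w)\,\dd w'$. For each $n$ there are $n'$ and $C$, independent of $\beta,\beta'>0$, such that
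\begin{equation}\label{eq:conv}
\|f*g\|_{\beta+\beta',n}+\|g*f\|_{\beta+\beta',n}\le C\|f\|_{\beta,n'}\int_F(1+\varrho)^{n'}e^{\varrho^2/\beta'}|g|.
\end{equation}
To see this, write $f*g(w)=\int f(ww'^{-1})g(w')\,\dd w'$ and differentiate under the integral, which only produces polynomial factors. Then use
\[
\frac{\varrho(w)^2}{\beta+\beta'}\le\frac{\varrho(ww'^{-1})^2}\beta+\frac{\varrho(w')^2}{\beta'}.
\]
The argument for $g*f$ is the same.

A \emph{family of degree $j\ge0$} is a family of operators $T(t)\phi=\phi*k_{T(t)}$, $t>0$, with
\[
k_{T(t)}=t^{-(Q_F+j)/2}f\circ\delta_{t^{-1/2}},\qquad f\in\bigcup_\beta\mc G_\beta,\qquad f\circ\delta_{-1}=(-1)^jf.
\]
We call $f$ its \emph{profile}. If $T$ has degree $j$ and $D\in U_i$, then $T^*$, $DT$, $TD$ and $\partial_tT$ have degrees $j$, $i+j$, $i+j$ and $j+2$, and their profiles lie in the same $\mc G_\beta$ as $f$. By \eqref{eq:conv}, the product $T(t)T'(t)$ of two families is a family, and the degrees add.

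\subsection{Functional spaces and symbols}\label{ss:symbols}

For $c>0$, let $\mc A_c$ be the space of smooth functions $a(\eps,x_0,y_0,z)$ on $[-1,1]\times M_0^2\times\fn$ which, together with all their derivatives, are $\mc O((1+|z|)^{-n}e^{-c|z|^2})$ for every $n$. Set
\[
K_a(\eps,x,y):=a\big(\eps,\pi(x),\pi(y),\delta_\eps\zeta(x,y)\big).
\]
If $Y$ is a vector field lifted from $M_0$, then the function $\omega(Y):=\Phi^{-1}d\Phi(Y)\colon M\to\fn$ is $\Gamma$-invariant, and we view it as a function on $M_0$.

\begin{lemma}\label{lem:amplitude}
For each $c>0$ there is $c'>0$ such that, for all $a\in\mc A_c$ and $i,\ell\ge0$,
\[
|\partial_\eps^iK_a(\eps)|_\ell\le C_{a,i,\ell}\,(1+\dist)^ie^{-c'\eps^2\dist^2},\qquad|\eps|\le1.
\]
\end{lemma}

\begin{proof}
Differentiating $\delta_\eps\zeta$ along $Y$ in the variable $x$ gives $\partial_s|_{s=0}\big(\delta_\eps\zeta\cdot_\eps s\delta_\eps\omega(Y)\big)$. In the variable $y$ it gives $\partial_s|_{s=0}\big((-s\delta_\eps\omega(Y))\cdot_\eps\delta_\eps\zeta\big)$. Both are polynomial in $(\eps,\delta_\eps\zeta,\omega(Y))$. Hence $YK_a=K_{a'}$ with $a'\in\mc A_c$, and it suffices to treat $\ell=0$.

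The derivative $\partial_\eps^i(\eps^k\zeta_k)$ vanishes for $i>k$ and is $\mc O(|\zeta|^i|\delta_\eps\zeta|^{k-i})$ for $i\le k$. The decay of $a$ absorbs the powers of $|\delta_\eps\zeta|$, so the chain rule gives $|\partial_\eps^iK_a|\le C(1+|\zeta|)^ie^{-c\eps^2|\zeta|^2}$. We conclude by \eqref{eq:qi}.
\end{proof}

For a convolution operator $T$ on $F$, let $T^\flat$ be the density on $N$ of the image under $\varpi$ of the measure $k_T\,\dd w$. Since $\varpi$ is a homomorphism,
\begin{equation}\label{eq:flat}
(ZT)^\flat=ZT^\flat\quad(Z\in\fn\subset\ff),\qquad (T^*)^\flat(z)=T^\flat(z^{-1}),\qquad (TT')^\flat=T'^\flat*T^\flat.
\end{equation}
A \emph{symbol of degree $j$} is a finite sum $\bT(t;x_0,y_0)=\sum b(x_0)b'(y_0)T(t)$, where $b,b'\in C^\infty(M_0,\R)$ and each $T$ is a family of degree $j$. We let $\Op(\bT)(t)$ be the operator on $M$ with kernel
\[
\sum b(\pi(x))\,b'(\pi(y))\,T(t)^\flat(\zeta(x,y)).
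\]

\begin{lemma}\label{lem:symbol}
Let $\bT$ be a symbol of degree $j$ with profiles in $\mc G_\beta$. There is $a\in\mc A_c$, with $c$ depending only on $\beta$, such that for $t=\eps^{-2}$ and $0<\eps\le1$ the kernel of $\Op(\bT)(t)$ is $\eps^{Q+j}K_a(\eps)$, and
\begin{equation}\label{eq:parity}
a(-\eps,x_0,y_0,\delta_{-1}z)=(-1)^ja(\eps,x_0,y_0,z).
\end{equation}
Moreover, for $t\ge1$ we have $\|\Op(\bT)(t)\|\le Ct^{-j/2}$, and $\Op(\bT)(t)$ maps $L^2(M)$ into the domain of $\Delta_M$.
\end{lemma}

\begin{proof}
It is enough to consider one family $T$, with profile $f$. A change of variables gives
\begin{equation}\label{eq:push}
T(t)^\flat(z)=\eps^{Q+j}a(\eps,\delta_\eps z),\qquad a(\eps,z):=\int_\fm f(z-\varpi_\eps\xi+\xi)\,\dd\xi.
\end{equation}
The integral makes sense for all $|\eps|\le1$. The point $w=z-\varpi_\eps\xi+\xi$ satisfies $\varpi_\eps w=z$. As $\varpi_\eps$ maps $\ff_k$ into $\fn^k$ and is uniformly bounded, $|z|\le C(1+\varrho(w))$. Also, $\xi$ is the $\fm$-component of $w$, so $\|\xi\|\le C(1+\varrho(w))^r$. Derivatives in $\eps$ only produce polynomial factors in $\xi$. It follows that $a\in\mc A_c$.

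The substitution $\xi\mapsto\delta_{-1}\xi$ and the identity $\varpi_{-\eps}=\delta_{-1}\varpi_\eps\delta_{-1}$ give \eqref{eq:parity}. The norm bound follows from Lemma \ref{lem:amplitude}, \eqref{eq:schur} and Schur's test. In the same way, all derivatives of $\Op(\bT)(t)g$ are in $L^2$ when $g\in L^2$. Cutting off at infinity shows that such a function is a limit of test functions in the graph norm of $\Delta_M$.
\end{proof}

\subsection{Invariant sums of squares}\label{ss:squares}

In this subsection $X$ is either $M$ or $P$, with a $\Gamma$-invariant metric. We consider the Friedrichs extension $\Delta$ of $\sum Y_\nu^*Y_\nu$, where the $Y_\nu$ are $\Gamma$-invariant vector fields on $X$. No bracket condition is assumed. We write $\mc E(f):=\sum_\nu\|Y_\nu f\|^2$, and fix a relatively compact Borel fundamental domain $\mc F$. It has measure one.

If $\sum_\nu|Y_\nu\psi|^2\le C_0|d\psi|^2$ for all $\psi$, the Davies--Gaffney inequality states that
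\begin{equation}\label{eq:DG}
\|\one_\Omega\,e^{-t\Delta}\,\one_{\Omega'}\|\le e^{-\dist(\Omega,\Omega')^2/(4C_0t)},\qquad \Omega,\Omega'\subset X\text{ open}.
\end{equation}
It is obtained by differentiating $\|e^\psi e^{-t\Delta}f\|^2$ in $t$ for bounded Lipschitz $\psi$, see \cite{Dav92}, and needs no ellipticity. For the Laplace--Beltrami operator, $C_0=1$.

\begin{lemma}\label{lem:kernel}
\begin{enumerate}
\item If $e^{-t_0\Delta}$ has a smooth kernel, then for $t\ge t_0$ the kernel $H(t)$ of $e^{-t\Delta}$ is smooth, and $\sup_{t\ge t_0}\sup_{X\times X}|H(t)|_\ell<\infty$ for every $\ell$.
\item Let $\mc K$ be a set of smooth kernels with $\sup_{K\in\mc K}\sup_{X\times X}|K|_\ell<\infty$ for every $\ell$. Then, identifying kernels with operators,
\[
|K|_\ell(x,y)\le C_\ell\,\|\one_{B(x,1)}K\one_{B(y,1)}\|^{1/2},\qquad K\in\mc K,\quad x,y\in X.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
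(i) Let $D,D'$ be $\Gamma$-invariant differential operators, and let $f,g$ be test functions, each supported in a unit ball. By $\Gamma$-invariance, each derivative of $H(t_0)$ is bounded on $\{\dist\le2\}$. The Cauchy--Schwarz inequality and $0\le e^{-t\Delta}\le e^{-t_0\Delta}$ give
\[
|\langle e^{-t\Delta}Df,D'g\rangle|^2\le\langle e^{-t_0\Delta}Df,Df\rangle\langle e^{-t_0\Delta}D'g,D'g\rangle\le C\|f\|_{L^1}^2\|g\|_{L^1}^2.
\]
Hence each distributional derivative of $H(t)$ is a bounded function, uniformly in $t\ge t_0$.

(ii) Let $\eta$ be the operator norm in the statement. Take cutoffs $\chi,\chi'$ equal to one near $x,y$ and supported in coordinate cubes contained in $B(x,1),B(y,1)$. Up to the action of $\Gamma$, finitely many choices suffice. The Fourier coefficient of $(\chi\otimes\chi')K$ at a frequency $\lambda$ is $\mc O(\eta)$, since it is a pairing of $K$ with a product of two bounded functions. It is also $\mc O((1+|\lambda|)^{-2n})$ for every $n$. It is therefore $\mc O(\eta^{1/2}(1+|\lambda|)^{-n})$, and we sum the differentiated Fourier series.
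\end{proof}

\begin{lemma}\label{lem:poincare}
Assume that any two points of $X$ are joined by a concatenation of integral curves of the fields $\pm Y_\nu$. Then, for $\sigma\in\Gamma$ and $f$ in the form domain of $\Delta$,
\[
I_f(\sigma):=\Big(\sum_{\gamma\in\Gamma}\iint_{\mc F\times\mc F}|f(\gamma x)-f(\gamma\sigma y)|^2\,\dd x\,\dd y\Big)^{1/2}\le C(1+|\sigma|)\,\mc E(f)^{1/2}.
\]
\end{lemma}

\begin{proof}
We may assume that $f$ is a test function. Fix $x,y\in X$. For a word $(\nu_1,\dots,\nu_k)$, consider the composition of flows $\psi_{\mathbf s}:=e^{s_1Y_{\nu_1}}\circ\dots\circ e^{s_kY_{\nu_k}}$. The images of the countably many maps $\mathbf s\mapsto\psi_{\mathbf s}(x)$ cover $X$. By Sard's theorem, one of them is a submersion at some point $\mathbf s_0$. After lengthening the word we may assume that $\psi_{\mathbf s_0}(x)=y$.

Restrict $\mathbf s$ to an affine subspace through $\mathbf s_0$ on which the differential is invertible. Then $(x',\mathbf s)\mapsto(x',\psi_{\mathbf s}(x'))$ is a diffeomorphism from a small neighborhood $\Omega_1\times\Omega_2$ of $(x,\mathbf s_0)$ onto a neighborhood $\Omega$ of $(x,y)$. We write $f(\psi_{\mathbf s}(x'))-f(x')$ as a sum of integrals of the $Y_\nu f$ along the flows, whose Jacobians are bounded above and below. This gives a compact set $K\subset X$ such that
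\[
\iint_\Omega|f(x')-f(y')|^2\le C\sup_{\mathbf s\in\Omega_2}\int_{\Omega_1}|f-f\circ\psi_{\mathbf s}|^2\le C\int_K\sum_\nu|Y_\nu f|^2.
\]
Cover the closure of $\mc F\times\sigma\mc F$ by finitely many such $\Omega$, apply the estimate to $f\circ\gamma$, and sum over $\gamma$. We obtain $I_f(\sigma)\le C_\sigma\mc E(f)^{1/2}$.

Finally, insert $f(\gamma\sigma w)$ with $w\in\mc F$, and use the triangle inequality in $L^2(\Gamma\times\mc F^3)$. This gives $I_f(\sigma\sigma')\le I_f(\sigma)+I_f(\sigma')$. The lemma follows by writing $\sigma$ as a word in a finite generating set.
\end{proof}

\section{Nilpotent extensions of the Laplacian}\label{s:nilpotent}

We first reduce $\Delta_M$ to a formal left-invariant operator on $F$ and solve the corresponding heat equation. We then transfer the solution to $M$ and compare it with $e^{-t\Delta_M}$.

\subsection{Formal Floquet reduction}\label{ss:floquet}

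Regard $\omega_\nu:=\omega(Y_\nu)$ as a function on $M_0$ with values in $\fn\subset\ff\subset U$. It acts by left multiplication on $C^\infty(M_0)\otimes U$, and we define
\begin{equation}\label{eq:DD}
\nabla_\nu:=Y_\nu+\omega_\nu,\qquad \DD:=\sum_\nu(Y_\nu^*-\omega_\nu)(Y_\nu+\omega_\nu).
\end{equation}
The operator $\DD$ commutes with right multiplication by $U$. It is a finite sum $\sum_{i\ge0}\DD_i$, where $\DD_i$ raises the degree by $i$ and $\DD_0=\Delta_{M_0}$. It also acts on symbols, in the variable $x_0$. By \eqref{eq:flat} and the chain rule, $Y_\nu\Op(\bT)=\Op(\nabla_\nu\bT)$. Since $Y_\nu^*=-Y_\nu-\operatorname{div}_\mu Y_\nu$, we get
\begin{equation}\label{eq:intertwine}
\Delta_M\Op(\bT)=\Op(\DD\bT).
\end{equation}

We use formal series $W=\sum_{j\ge0}W_j$ with $W_j\in C^\infty(M_0)\otimes U_j$, and the pairing
\[
(W,W'):=\int_{M_0}W(x_0)^*W'(x_0)\,\dd\mu(x_0),
\]
whose values are formal series in $U$. Identities between series are meant degree by degree. In the next lemma, $W$ and $\Lambda$ play the roles of the lowest Floquet eigenfunction and eigenvalue.

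\begin{lemma}\label{lem:floquet}
There are formal series $W=1+\sum_{j\ge1}W_j$ and $\Lambda=L+\sum_{j\ge3}\Lambda_j$, with $\Lambda_j\in U_j$, such that
\[
\DD W=W\Lambda,\qquad(W,W)=1,\qquad\Lambda^*=\Lambda.
\]
\end{lemma}

\begin{proof}
Start with $W_0=1$ and $\Lambda_0=0$. In degree $j\ge1$, the first equation reads
\[
\Delta_{M_0}W_j=\Lambda_j+\sum_{i=1}^{j-1}W_{j-i}\Lambda_i-\sum_{i=1}^j\DD_iW_{j-i}.
\]
We choose $\Lambda_j\in U_j$ so that the right-hand side has mean zero, and then solve for $W_j$.

The series $\Theta:=(W,W)$ is self-adjoint with constant term $1$, so the binomial series defines self-adjoint series $\Theta^{\pm1/2}$. Replace $W$ by $W\Theta^{-1/2}$ and $\Lambda$ by $\Theta^{1/2}\Lambda\Theta^{-1/2}$. The first equation is preserved and the second now holds. Since $\omega_\nu^*=-\omega_\nu$,
\[
\Lambda=(W,\DD W)=\sum_\nu(\nabla_\nu W,\nabla_\nu W).
\]
Thus $\Lambda^*=\Lambda$. As $\nabla_\nu W$ has no term of degree zero, $\Lambda_0=\Lambda_1=0$.

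Write $W_1=\sum_{i\le d}\chi_iZ_i$. The term of degree one in $\nabla_\nu W$ is $\sum_iY_\nu(\Phi_i+\chi_i\circ\pi)Z_i$. In degree one, the equation $\DD W=W\Lambda$ says that $\Phi_i+\chi_i\circ\pi$ is harmonic, so this function is $\theta_i$ up to a constant. Hence $\Lambda_2=L$.
\end{proof}

\subsection{The effective semigroup}

We define $e^{-t\Lambda}$ as the formal series $S(t)=\sum_{j\ge0}S_j(t)$, where $S_0(t):=e^{-tL}$ and, for $j\ge1$,
\begin{equation}\label{eq:dyson}
S_j(t):=\sum_{k=1}^j(-1)^k\sum_{\substack{j_1+\dots+j_k=j\\ j_i\ge1}}\ \int_{\substack{s_0+\dots+s_k=t\\ s_i>0}}e^{-s_0L}\Lambda_{2+j_1}e^{-s_1L}\cdots\Lambda_{2+j_k}e^{-s_kL}\,\dd s_1\cdots\dd s_k.
\end{equation}
These operators act on the Schwartz space of $F$. On that space the elements of $U$ are continuous, and $e^{-sL}\phi=\phi*h_s$ defines a strongly continuous, locally equicontinuous semigroup with generator $-L$.

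\begin{lemma}\label{lem:dyson}
Each $S_j$ is a family of degree $j$ with profile in $\mc G_6$, and
\[
\partial_tS+\Lambda S=0,\qquad S(t)^*=S(t),\qquad S(t)S(t)=S(2t),
\]
where $\partial_t$ is counted as having degree two.
\end{lemma}

\begin{proof}
Take $t=1$. At each point of the simplex, some $s_i$ is at least $1/(k+1)$, and for this index the norms $\|h_{s_i}\|_{6s_i,n}$ are uniformly bounded. We start from this factor and attach the others one at a time, on the left or on the right. An element of $U$ preserves $\mc G_\beta$. A factor $e^{-sL}$ with $0<s\le1$ maps $\mc G_\beta$ to $\mc G_{\beta+6s}$ with uniform bounds, by \eqref{eq:conv} and
\[
\int_F(1+\varrho)^{n'}e^{\varrho^2/(6s)}h_s=\int_F(1+\sqrt s\,\varrho)^{n'}e^{\varrho^2/6}h_1\le C.
\]
The kernel of the integrand is thus bounded in $\mc G_6$, and so the kernel of $S_j(1)$ lies in $\mc G_6$.

The differential operators in the integrand have total degree $2k+j$, while the measure of the simplex scales like $t^k$. Conjugation by $\delta_{t^{-1/2}}$ therefore gives the required homogeneity, and conjugation by $\delta_{-1}$ gives the parity.

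The differential equation follows from $S_j(t)=-\sum_{i=1}^j\int_0^te^{-(t-s)L}\Lambda_{2+i}S_{j-i}(s)\,\dd s$. Taking adjoints reverses the order of the factors in \eqref{eq:dyson}, which leaves the sum unchanged. Finally, consider $S_j(2t)$ and split the simplex according to the number of the times $s_0,\ s_0+s_1,\ \dots,\ s_0+\dots+s_{k-1}$ that are less than $t$. This gives $S_j(2t)=\sum_iS_i(t)S_{j-i}(t)$.
\end{proof}

\subsection{The approximate heat operator}

For two symbols, set
\[
(\bT\#\bT')(t;x_0,y_0):=\int_{M_0}\bT(t;x_0,w_0)\,\bT'(t;w_0,y_0)\,\dd\mu(w_0).
\]
This is a symbol, and the degrees add.

\begin{lemma}\label{lem:composition}
For every $k$ and all $t\ge1$,
\begin{gather*}
\|\Op(\bT)(t)\Op(\bT')(t)-\Op(\bT\#\bT')(t)\|\le C_kt^{-k},\\
\sup_{x\in M}\Big|\int_M(e^{-tL})^\flat(\zeta(x,y))\,\dd\mu(y)-1\Big|\le C_kt^{-k}.
\end{gather*}
\end{lemma}

\begin{proof}
Let $\Box$ be minus the sum of the squares of a basis of $\fn$ adapted to $\bigoplus V_i$. We claim that, for $2k>\dim N$, $b\in C^\infty(M_0)$ and a Schwartz function $\phi$ on $N$,
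\begin{equation}\label{eq:average}
\Big|\int_M(b\circ\pi)(\phi\circ\Phi)\,\dd\mu-\int_{M_0}b\int_N\phi\Big|\le C_{b,k}\|\Box^k\phi\|_{L^1(N)}.
\end{equation}
Let $\psi(z):=\sum_\gamma\phi(\gamma z)$. This is a smooth function on the closed manifold $\Gamma\backslash N$, with mean $\int_N\phi$, and the first integral in \eqref{eq:average} equals $\int_{M_0}b\,(\psi\circ\Phi)$. The operator $\Box$ descends to a self-adjoint elliptic operator on $\Gamma\backslash N$ whose kernel consists of the constants. The embeddings $L^1\subset H^{-k}$ and $H^k\subset L^\infty$ give
\[
\Big\|\psi-\int_N\phi\Big\|_{L^\infty}\le C\|\Box^k\psi\|_{L^1(\Gamma\backslash N)}\le C\|\Box^k\phi\|_{L^1(N)},
\]
which proves the claim.

By linearity, take $\bT=b_1(x_0)b_2(y_0)T$ and $\bT'=b_3(x_0)b_4(y_0)T'$. Apply \eqref{eq:average} with $b=b_2b_3$ and
\[
\phi(z):=(T^*)^\flat(\Phi(x)^{-1}z)\;T'^\flat(\Phi(y)^{-1}z).
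\]
By \eqref{eq:flat}, $\int_N\phi=(TT')^\flat(\zeta(x,y))$. After multiplication by $b_1(\pi(x))b_4(\pi(y))$, the two terms on the left of \eqref{eq:average} are therefore the two kernels to be compared.

By the Leibniz rule, $\Box^k\phi$ is a finite sum of functions of the same form, with $T^*,T'$ replaced by $DT^*,D'T'$. Here $D,D'\in U$ are homogeneous, of total degree at least $2k$. Using \eqref{eq:push} and then \eqref{eq:qi},
\[
\|\Box^k\phi\|_{L^1}\le Ct^{-k-Q}\int_Ne^{-c(|\Phi(x)^{-1}z|^2+|\Phi(y)^{-1}z|^2)/t}\,\dd z\le Ct^{-k-Q/2}e^{-c'\dist(x,y)^2/t}.
\]
Schur's test gives the first estimate. The second is \eqref{eq:average} with $b=1$ and $\phi(z)=(e^{-tL})^\flat(\Phi(x)^{-1}z)$, since $\int_N\phi=1$ and $\|\Box^k\phi\|_{L^1}\le Ct^{-k}$.
\end{proof}

We now define the formal symbol
\[
\bA(t;x_0,y_0):=W(x_0)\,S(t)\,W(y_0)^*=\sum_{j\ge0}\bA_j(t;x_0,y_0).
\]
Here $\bA_j$ is a symbol of degree $j$ with profiles in $\mc G_6$, and $\bA_0=e^{-tL}$. Fix an integer $n\ge3$ and put
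\[
A(t):=\sum_{j<n}\Op(\bA_j)(t),\qquad t\ge1.
\]

\begin{lemma}\label{lem:A}
The operators $A(t)$ are self-adjoint and uniformly bounded, and
\begin{enumerate}
\item $\|(\partial_t+\Delta_M)A(t)\|\le Ct^{-n/2}$;
\item $\|A(t)^2-A(2t)\|\le Ct^{-n/2}$;
\item $\|A(t)f-f\|\le C\big(t^{1/2}\mc E(f)^{1/2}+t^{-1/2}\|f\|\big)$ for $f$ in the form domain of $\Delta_M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Boundedness follows from Lemma \ref{lem:symbol}. Self-adjointness follows from \eqref{eq:flat}, because $\bA_j(t;x_0,y_0)^*=\bA_j(t;y_0,x_0)$.

(i) By Lemmas \ref{lem:floquet} and \ref{lem:dyson}, $(\partial_t+\DD)\bA=W(x_0)(\partial_tS+\Lambda S)W(y_0)^*=0$. Since $\partial_t+\DD$ does not lower degrees, $(\partial_t+\DD)\sum_{j<n}\bA_j$ is a finite sum of symbols of degree at least $n$. Apply \eqref{eq:intertwine} and Lemma \ref{lem:symbol}.

(ii) The same two lemmas give
\[
(\bA\#\bA)(t)=W(x_0)\,S(t)\,(W,W)\,S(t)\,W(y_0)^*=\bA(2t).
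\]
Thus $\sum_{i+i'=j}(\bA_i\#\bA_{i'})(t)=\bA_j(2t)$. We expand $A(t)^2$ by Lemma \ref{lem:composition}. The terms with $i+i'<n$ add up to $A(2t)$, and the others are $\mc O(t^{-n/2})$.

(iii) The kernel of $\Op(\bA_j)(t)$ is $\mc O(t^{-(Q+j)/2}e^{-c\,\dist^2/t})$. By \eqref{eq:schur} and Lemma \ref{lem:composition}, it follows that $\int A(t,x,y)\,\dd\mu(y)=1+\mc O(t^{-1/2})$ uniformly in $x$. It remains to estimate the function $x\mapsto\int A(t,x,y)(f(y)-f(x))\,\dd\mu(y)$. By the Cauchy--Schwarz inequality and \eqref{eq:schur}, the square of its norm is at most
\[
C\iint t^{-Q/2}e^{-c\,\dist(x,y)^2/t}|f(x)-f(y)|^2\le C\sum_{\sigma\in\Gamma}t^{-Q/2}e^{-c'|\sigma|^2/t}I_f(\sigma)^2.
\]
By Lemma \ref{lem:poincare} and the growth of $\Gamma$, this is at most $Ct\,\mc E(f)$.
\end{proof}

These three properties determine $A(t)$ up to a small error.

\begin{proposition}\label{prop:bootstrap}
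The operator $\mc D(t):=e^{-t\Delta_M}-A(t)$ satisfies $\|\mc D(t)\|\le Ct^{1-n/2}$ for $t\ge1$.
\end{proposition}

\begin{proof}
Duhamel's formula and Lemma \ref{lem:A}(i) give
\begin{equation}\label{eq:duhamel}
\|A(t)-e^{-(t-s)\Delta_M}A(s)\|\le Cs^{1-n/2},\qquad 1\le s\le t.
\end{equation}
We first prove a crude bound. For $t\ge4$ and $s=\sqrt t$, write
\[
\mc D(t)=\big(e^{-t\Delta_M}-e^{-(t-s)\Delta_M}\big)+e^{-(t-s)\Delta_M}\big(1-A(s)\big)+\big(e^{-(t-s)\Delta_M}A(s)-A(t)\big).
\]
By the spectral theorem, the first term has norm at most $s/(t-s)$, and $\mc E(e^{-(t-s)\Delta_M}f)\le\|f\|^2/(t-s)$. By Lemma \ref{lem:A}(iii), the adjoint of the second term has norm at most $C(s/(t-s))^{1/2}+Cs^{-1/2}$. The third term is $\mc O(s^{-1/2})$ by \eqref{eq:duhamel}. Hence $\|\mc D(t)\|\le Ct^{-1/4}$.

Next we expand
\[
\mc D(t)^2=e^{-2t\Delta_M}-e^{-t\Delta_M}A(t)-A(t)e^{-t\Delta_M}+A(t)^2.
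\]
Each of the three products on the right equals $A(2t)+\mc O(t^{1-n/2})$, by \eqref{eq:duhamel}, its adjoint, and Lemma \ref{lem:A}(ii) respectively. Therefore
\[
\|\mc D(2t)\|\le\|\mc D(t)\|^2+Ct^{1-n/2}.
\]
Since $\mc D$ is bounded on $[1,2]$, a bound $\|\mc D(t)\|=\mc O(t^{-b})$ implies the same bound with $b$ replaced by $\min(2b,n/2-1)$. Starting from $b=1/4$, we reach $n/2-1$ in finitely many steps.
\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}

Let $a_j$ be the function associated with $\bA_j$ by Lemma \ref{lem:symbol}. All profiles lie in $\mc G_6$, so all the $a_j$ lie in one space $\mc A_{c_0}$. Define
\[
\Psi_j:=\sum_{i=0}^j\frac1{i!}\,\partial_\eps^ia_{j-i}\big|_{\eps=0}.
\]
Given $J$, take $n=4(Q+J)+2$, and let $\eps=t^{-1/2}$. By Taylor's formula,
\[
\sum_{j<n}\eps^ja_j=\sum_{j<J}\eps^j\Psi_j+\eps^Ja',\qquad a'\in\mc A_{c_0}.
\]
The remainder in the theorem is thus
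\[
R_J(t)=t^{-J/2}K_{a'}(\eps)+t^{Q/2}\mc D(t).
\]
The first term obeys the required bound by Lemma \ref{lem:amplitude}.

By Lemmas \ref{lem:amplitude} and \ref{lem:kernel}(i), every derivative of the kernel of $\mc D(t)$ is bounded uniformly in $t\ge1$. Proposition \ref{prop:bootstrap}, \eqref{eq:DG} and Lemma \ref{lem:amplitude} give
\[
\|\one_{B(x,1)}\mc D(t)\one_{B(y,1)}\|\le C\min\big(t^{-2(Q+J)},\,e^{-c\,\dist(x,y)^2/t}\big)\le Ct^{-(Q+J)}e^{-c\,\dist(x,y)^2/(2t)},
\]
where $c$ does not depend on $J$. Lemma \ref{lem:kernel}(ii) now yields $|\mc D(t)|_\ell\le Ct^{-(Q+J)/2}e^{-c\,\dist^2/(4t)}$. This proves the estimate on $R_J$.

Property (ii) follows from $a_j\in\mc A_{c_0}$ and \eqref{eq:parity}. By \eqref{eq:push}, $\Psi_0(z)=\int_\fm h_1(z+\xi)\,\dd\xi$. This is the image of $h_1$ under the homomorphism $\varpi_0\colon F\to N_\infty$, which is the identity on $V_1$, so $\Psi_0=h^\infty$. We set $\kappa:=h^\infty(0)$. It is positive because $h_1\ge0$ and $h_1(0)=\|h_{1/2}\|^2>0$.

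If $\Gamma=\Z^d$, then $F=N=\R^d$ and all the factors in \eqref{eq:dyson} commute. The profiles of $\bA_j$ are then obtained by applying constant coefficient differential operators to the Gaussian $h_1$. Since $\fm=0$, this gives (iii). \qed

\subsection{Proofs of Theorems \ref{thm:dual} and \ref{thm:local}}

Let $a:=\sum_{j<2J}\eps^j\Psi_j\in\mc A_{c_0}$. By Theorem \ref{thm:global},
\[
|t^{Q/2}H_M(t)-K_a(t^{-1/2})|_\ell\le Ct^{-J}.
\]
Since $\delta_{-\eps}=\delta_{-1}\delta_\eps$, Theorem \ref{thm:global}(ii) shows that $K_a(\eps,x,y)$ is an even function of $\eps\in[-1,1]$. For $j<J$, set
\[
k_j:=\frac1{(2j)!}\,\partial_\eps^{2j}K_a\big|_{\eps=0}.
\]
This does not depend on $J$, and $k_0=\kappa$. The estimates of Theorem \ref{thm:local} follow from Taylor's formula at order $2J$ and Lemma \ref{lem:amplitude}.

Now fix $x,y$ and insert the expansion, with $\ell=2$, in the identity $H_M(2t)-H_M(t)=-\int_t^{2t}\Delta_MH_M(s)\,\dd s$. For $j\ge1$ and $\lambda=Q/2+j-1>0$, the coefficients of $t^{-\lambda}$ give
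\[
(2^{-\lambda}-1)\,k_{j-1}=\lambda^{-1}(2^{-\lambda}-1)\,\Delta_Mk_j.
\]
This is the stated recursion, and Theorem \ref{thm:local} is proved. As $k_0\ne0$, the recursion shows that no $k_j$ vanishes identically.

Theorem \ref{thm:dual} follows with $C_j(f,g):=\iint k_j(x,y)f(y)\overline{g(x)}\,\dd\mu(x)\,\dd\mu(y)$, because $1+\dist(x,y)\le(1+\dist(o,x))(1+\dist(o,y))$. \qed

\section{Nilpotent covers of isometric extensions}\label{s:bundles}

We return to the setting of \S\ref{ss:results-bundles}. The results of \S\ref{ss:results-covers} describe the functions that are constant on the fibers, and it remains to estimate the semigroup on their orthogonal complement. In this section $n:=\dim P$.

\subsection{The horizontal Laplacian}

Write $\Delta_{M_0}=\sum Y_\nu^*Y_\nu$ and let $Y_\nu^\HH$ be the horizontal lifts to $P$. Then $\Delta_P^\HH=\sum(Y_\nu^\HH)^*Y_\nu^\HH$, so \S\ref{ss:squares} applies, with $\mc E(f)=\|d_\HH f\|^2$. We take for $\mc F$ the preimage of a relatively compact fundamental domain in $M$ containing $o$.

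Give $P$ the connection metric, in which $\HH$ is orthogonal to the fibers, $p$ is a Riemannian submersion, and the fibers carry the metric of $G$. Its Laplacian is $\Delta_P=\Delta_P^\HH+\Delta_P^\V$, where $\Delta_P^\V$ is the Casimir operator of the $G$-action. The $G$-isotypic components of $L^2(P)$ reduce $\Delta_P^\HH$, and $\Delta_P^\V$ is a scalar on each of them. Hence the three operators commute in the spectral sense. We put $\|f\|_{H^k}:=\|(1+\Delta_P)^{k/2}f\|$. This is equivalent to the usual Sobolev norm, since $P$ covers a closed manifold.

Let $\mathsf P_Gf:=f_{\mathbf 0}\circ p$ and $E(t):=e^{-t\Delta_P^\HH}(1-\mathsf P_G)$. The operators $E(t)$ satisfy $E(t+s)=E(t)E(s)$ and are contractions of every $H^k$. Pullback by $p$ is an isometry that intertwines $\Delta_M$ and $\Delta_P^\HH$, so
\begin{equation}\label{eq:split}
\langle e^{-t\Delta_P^\HH}f,g\rangle=\langle e^{-t\Delta_M}f_{\mathbf 0},g_{\mathbf 0}\rangle+\langle E(t)f,g\rangle.
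\end{equation}

\subsection{Holonomy and decay of the fiber modes}

\begin{proposition}\label{prop:decay}
\begin{enumerate}
\item If the holonomy is polynomially dense, then for every $J$ there are $k,C$ such that $\|E(t)f\|\le Ct^{-J}\|f\|_{H^k}$ for $t\ge1$.
\item If $\Hol=G$, then $\|E(t)\|\le e^{-ct}$ for some $c>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $f\in\bigcap_kH^k$ with $\mathsf P_Gf=0$, and let $R\ge1$. Take $u,u'\in\gamma\mc F$ in the same fiber. Parallel transport along a path of bounded length takes them to points $\gamma u_og$ and $\gamma u_og'$. Choose $h\in\Hol_R$ within $CR^{-\alpha}$ of $g'g^{-1}$. Then $\gamma u_og$ is joined to $\gamma u_ohg$ by a horizontal path of length at most $R$. The latter point is joined to $\gamma u_og'$ by a vertical path of length at most $CR^{-\alpha}$. Since $f$ has mean zero on the fiber,
\[
|f(u)|\le\sup_{u'}|f(u)-f(u')|\le CR\sup_{p^{-1}B(\gamma o,R+C)}|d_\HH f|+CR^{-\alpha}\sup_{\gamma\mc F}|df|.
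\]
Each translate of $\mc F$ meets $\mc O(R^Q)$ of the sets $p^{-1}B(\gamma o,R+C)$. The Sobolev embedding gives $\sum_\gamma\sup_{\gamma\mc F}|\phi|^2\le C\|\phi\|^2_{H^n}$. Squaring and summing over $\gamma$, we obtain
\begin{equation}\label{eq:weak}
\|f\|\le CR^{1+Q/2}\|d_\HH f\|_{H^n}+CR^{-\alpha}\|f\|_{H^{n+1}}.
\end{equation}

Apply this to $E(t)f$, where now $f\in\bigcap_kH^k$ is arbitrary. The spectral theorem gives $\|d_\HH E(t)f\|\le t^{-1/2}\|f\|$, so by interpolation
\[
\|d_\HH E(t)f\|_{H^n}\le C\|d_\HH E(t)f\|^{1/2}\|E(t)f\|^{1/2}_{H^{2n+1}}\le Ct^{-1/4}\|f\|_{H^{2n+1}}.
\]
The choice $R=t^{1/(4Q+8)}$ in \eqref{eq:weak} yields
\[
\|E(t)(1+\Delta_P)^{-n-1/2}\|\le Ct^{-b},\qquad b:=\min\Big(\frac18,\frac\alpha{4Q+8}\Big).
\]
The two factors commute. Taking the $i$-th power gives $\|E(it)f\|\le C^it^{-ib}\|f\|_{H^{i(2n+1)}}$, and we choose $i\ge J/b$.

(ii) Any two points of $P$ are now joined by a horizontal path. By the orbit theorem \cite{Sus73}, the orbits of the group generated by the flows of the $Y_\nu^\HH$ are immersed submanifolds to which these fields are tangent. A piecewise smooth horizontal path is an integral curve of a time-dependent combination of the $Y_\nu^\HH$, so by uniqueness it stays in one orbit. Hence there is only one orbit, and Lemma \ref{lem:poincare} applies.

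On each set $\gamma\mc F$, the projection $\mathsf P_Gf$ is at least as close to $f$ in $L^2$ as the mean of $f$ over $\gamma\mc F$ is. Thus $\|f-\mathsf P_Gf\|^2\le\frac12I_f(1)^2\le C\mc E(f)$, and the spectral theorem concludes the proof.
\end{proof}

In the other direction, lower bounds on correlations produce holonomies of controlled length.

\begin{lemma}\label{lem:path}
Let $h\in G$, $0<\eps\le1$ and $t,R>0$. Let $f,g\in L^2(P)$ be supported in $B(u_o,\eps)$ and $B(u_oh,\eps)$ respectively. If
\[
|\langle e^{-t\Delta_P^\HH}f,g\rangle|>e^{-R^2/(4t)}\|f\|\,\|g\|,
\]
then $h$ lies within $3\eps$ of $\Hol_{R+2}$.
\end{lemma}

\begin{proof}
For $\eta>0$, multiply the lengths of vertical vectors by $1/\eta$. The new metric has Laplacian $\Delta_P^\HH+\eta^2\Delta_P^\V$, and its volume is a constant multiple of the old one. Its heat operator $e^{-t\Delta_P^\HH}e^{-t\eta^2\Delta_P^\V}$ converges strongly to $e^{-t\Delta_P^\HH}$ as $\eta\to0$. The strict inequality therefore holds for this operator for some $\eta\le\eps/R$.

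By \eqref{eq:DG}, the two balls are joined by a path of length at most $R$ in the new metric. In the original metric, its horizontal length is at most $R$ and its vertical length is at most $\eta R\le\eps$. Extending it at both ends, we get a path $u(s)$, $0\le s\le1$, from $u_o$ to $u_oh$, of horizontal length at most $R+2$ and vertical length at most $3\eps$. Write $u(s)=\widetilde u(s)\tau(s)$, with $\widetilde u$ horizontal, $\tau(s)\in G$ and $\tau(0)=1$. The path $\tau$ has length at most $3\eps$, and $h\tau(1)^{-1}\in\Hol_{R+2}$.
\end{proof}

We shall apply the lemma to nonnegative bump functions $f_\eps$ and $g_\eps$ of integral one, supported in the two balls. They can be chosen with $C^k$-norms $\mc O(\eps^{-n-k})$ and with $\|f_\eps\|\,\|g_\eps\|=\mc O(\eps^{-n})$, uniformly in $h$.

\subsection{Proof of Theorem \ref{thm:bundle-dual}}

That (i) implies (ii) follows from \eqref{eq:split}, Theorem \ref{thm:dual} and Proposition \ref{prop:decay}(i). When $\Hol=G$, Proposition \ref{prop:decay}(ii) gives (ii) with the exponential remainder. The case $J=1$ of (ii) gives (iii).

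Assume (iii). The continuous sesquilinear forms
\[
(f,g)\mapsto t^b\Big(t^{Q/2}\langle e^{-t\Delta_P^\HH}f,g\rangle-\kappa\int_Pf\int_P\overline g\Big),\qquad t\ge1,
\]
are pointwise bounded on the Fr\'echet space of smooth functions supported in $p^{-1}(\overline{B(o,1)})$. By the Banach--Steinhaus theorem for bilinear maps, they are bounded by $C\|f\|_{C^k}\|g\|_{C^k}$ for some $C$ and $k$. Take $t=C'\eps^{-2(n+k)/b}$ with $C'$ large. Then, for every $h\in G$,
\[
\langle e^{-t\Delta_P^\HH}f_\eps,g_\eps\rangle\ge\frac\kappa2\,t^{-Q/2}.
\]
For small $\eps$ this exceeds $e^{-t/4}\|f_\eps\|\,\|g_\eps\|$. By Lemma \ref{lem:path} with $R=t$, every $h$ lies within $3\eps$ of $\Hol_{t+2}$. This proves (i).

It remains to show that, for semisimple $G$, dense holonomy is polynomially dense. We first check that a finite subset of $\Hol$ generates a dense subgroup. Choose a finite set $\Sigma\subset\Hol$ such that the closed subgroup it generates has maximal dimension, and let $K$ be the identity component of that subgroup. For each $h\in\Hol$, the closed subgroup generated by $\Sigma\cup\{h\}$ has the same identity component. So $h$ normalizes $K$ and has finite order modulo $K$. By density, $K$ is normal in $G$, and $G/K$ has a dense torsion subgroup. That subgroup is virtually Abelian by the Jordan--Schur theorem. Since $G/K$ is connected and semisimple, $K=G$.

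We now use the Solovay--Kitaev theorem in the form given by \cite[Lemma 5 and Theorem 6]{Var13}; see also \cite[Appendix A]{Dol02}. It states that if a finite symmetric set containing $1$ generates a dense subgroup of a compact connected semisimple Lie group, then the words of length at most $C\log^C(1/\eps)$ are $\eps$-dense, for all small $\eps$. As $\Hol_R\Hol_{R'}\subset\Hol_{R+R'}$, this implies (i). \qed

\subsection{Proof of Theorem \ref{thm:bundle-pointwise}}

We first show that the holonomy is polynomially dense. The kernel $H_P^\HH(t_0)$ is continuous, positive semidefinite and nonzero, so it is positive at some point of the diagonal. We take this point as $u_o$. Then $H_P^\HH(t_0)\ge c>0$ on $B(u_o,2\eps_0)^2$ for some $\eps_0>0$. Let $\Omega$ be the ball of radius $\eps_0$ around $1\in G$. For $h\in\Omega$ and small $\eps$,
\[
\langle e^{-t_0\Delta_P^\HH}f_\eps,g_\eps\rangle\ge c>e^{-1/(4t_0\eps^2)}\|f_\eps\|\,\|g_\eps\|.
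\]
By Lemma \ref{lem:path}, $h$ lies within $3\eps$ of $\Hol_{2+1/\eps}$. Since $G$ is compact and connected, $G=\Omega^i$ for some $i$. Hence every point of $G$ lies within $3i\eps$ of $\Hol_{i(2+1/\eps)}$, as required.

Next we obtain a spectral gap. By Lemma \ref{lem:kernel}(i), $H_P^\HH(t)$ is smooth for $t\ge t_0$, with uniformly bounded derivatives. By Lemma \ref{lem:kernel}(ii) and \eqref{eq:DG}, $|H_P^\HH(t_0)|_\ell(u,v)\le C_\ell e^{-c\,\dist(p(u),p(v))^2}$. Schur's test shows that $e^{-t_0\Delta_P^\HH}$ is bounded from $L^2$ to every $H^k$. Proposition \ref{prop:decay}(i) then gives
\[
\|E(t+t_0)\|=\|E(t)e^{-t_0\Delta_P^\HH}\|\longrightarrow0,\qquad t\to\infty.
\]
By the semigroup property, $\|E(t)\|\le Ce^{-ct}$.

Finally, by \eqref{eq:split} the kernel of $E(t)$ is $H_P^\HH(t)-H_M(t)\circ(p\times p)$, and its derivatives are bounded uniformly in $t\ge t_0$. Since $\mathsf P_G$ commutes with multiplication by functions on $M$, we may apply \eqref{eq:DG} to the preimages of unit balls in $M$. Together with the spectral gap, this gives
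\[
\|\one_{B(u,1)}E(t)\one_{B(v,1)}\|\le C\min\big(e^{-ct},\,e^{-c\,\dist(p(u),p(v))^2/t}\big).
\]
We bound the minimum by the geometric mean and apply Lemma \ref{lem:kernel}(ii). \qed

\end{document}
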